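\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand\sE{\mathcal E}
\newcommand\sF{\mathcal F}
\newcommand\sK{\mathcal K}
\newcommand\sN{\mathcal N}
\newcommand\sO{\mathcal O}
\newcommand\DD{\mathbb D}
\newcommand\MM{\mathfrak M}
\newcommand\bi{\mathbf i}
\newcommand\pD{{}^{p}\!D}
\newcommand\Xtop{X^{G,\mathrm{top}}}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Hom{Hom}
\renewcommand\theenumi{\roman{enumi}}

\title{Measuring perverse coherent sheaves by local duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{perverse coherent sheaves, local cohomology, local duality}

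\begin{document}

\begin{abstract}
  A theorem of Koppensteiner says that an equivariant coherent complex is perverse exactly when its local cohomology along a family of measuring subvarieties lives in degree $0$.
  We give a short proof that works directly with stalks and costalks.
  It needs neither strict monotonicity of the perversity nor finiteness of the number of orbits.
\end{abstract}

\maketitle

\section{Introduction}

A perverse t-structure is defined by two kinds of conditions, upper bounds on stalks and lower bounds on costalks.
It is often useful to trade these for a single family of t-exact functors.
For constructible sheaves on a complex manifold, vanishing cycles play this role.

Koppensteiner \cite{Kop} found such a family for the perverse coherent sheaves of Deligne and Bezrukavnikov \cite{Bez,AB}.
Suppose that an algebraic group $G$ acts on $X$ with finitely many orbits, and that the perversity $p$ is strictly monotone and (not necessarily strictly) comonotone.
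A closed subvariety $Z$ is \emph{measuring} if it cuts every orbit closure that it meets in a set-theoretic local complete intersection of the codimension prescribed by $p$ (Definition~\ref{def:measuring}).
His main theorem \cite[Theorem~6]{Kop} says that the local cohomology functors $R\Gamma_Z$ along sufficiently many such $Z$ detect both halves of the perverse t-structure.

In this note we reprove that theorem (Theorem~\ref{thm:main}).
The argument is organized around one consequence of local duality: a non-zero costalk at a point $x$ forces a non-zero costalk at every specialization $z$ of $x$, with the degree raised by $\dim x-\dim z$ (Proposition~\ref{prop:costalks}).
For a generic point $z$ of $\overline x\cap Z$ this shift is $-p(x)$, so the bound $p(x)$ at $x$ becomes the bound $0$ at $z$.
Stalks are handled by the same statement, since tensoring with a Koszul complex turns the stalk at $x$ into a costalk without changing its top degree.

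The only earlier proof we know is the one in \cite{Kop}.
It begins by recasting the t-structure in the style of Kashiwara \cite{Kas}.
This takes a double induction, Grothendieck's finiteness theorem, a Mayer--Vietoris argument (where strict monotonicity enters), and an extension of \cite[Proposition~5.2]{Kas} to singular schemes.
It continues with Grothendieck's non-vanishing theorem and an induction over truncations.
Here no second description of the t-structure is needed, and none of these results is invoked.
Our inputs are Nakayama's lemma, the \v Cech complex and local duality; the last two also underlie the original proof.
We do not even use that the perverse t-structure exists.
As a result, the hypotheses on $p$ and on the number of orbits can be dropped.

\begin{Ex}
  Let $G=\mathbb G_m^2$ scale the coordinates of $X=\mathbb A^2$, and let $p$ be $0$ at the origin and $-1$ on the other three orbits.
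  This perversity is monotone and comonotone, but not strictly monotone.
  The diagonal $Z$ is measuring and meets every orbit closure.
  By Theorem~\ref{thm:main}, an equivariant complex $\sF$ is therefore perverse if and only if $R\Gamma_Z\sF$ lives in degree $0$.
\end{Ex}

\subsection{Setup and notation}

Our notation follows \cite{Kop}.
Throughout, $X$ is a separated scheme of finite type over an algebraically closed field $k$, with an action of an algebraic group $G$.
Points of $X$ need not be closed.
The closure of a point $x$ is $\overline x$, and $\dim x=\dim\overline x$; this number does not change when $X$ is replaced by an open neighborhood of $x$.
The set $\Xtop$ consists of the generic points of the irreducible components of $G$-stable closed subsets of $X$.

The bounded derived categories of complexes with coherent and quasi-coherent cohomology are $D^b_c(X)$ and $D^b_{qc}(X)$, and $D^b_c(X)^G$ is the equivariant version of the former.
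The symbols $D^{\le n}$ and $D^{\ge n}$ refer to the standard t-structure, for sheaves as well as for modules.
For a closed subset $Z$ we abbreviate $R\Gamma_Z$, the derived functor of the subsheaf of sections supported in $Z$, to $\Gamma_Z$.
The \emph{stalk} and \emph{costalk} of $\sF$ at $x$ are the complexes of $\sO_x$-modules
\[
  \bi_x^*\sF=\sF_x, \qquad \bi_x^!\sF=(\Gamma_{\overline x}\sF)_x.
\]
These functors are applied to an equivariant complex by first forgetting the equivariance.

We use the following textbook facts, in which $\sF\in D^b_{qc}(X)$ and $Y,Z\subseteq X$ are closed.

\begin{itemize}
  \item[(A)] \emph{Composition} \cite[\S IV.1]{Har}.
    One has $\Gamma_Y\Gamma_Z=\Gamma_{Y\cap Z}$.
    In particular $\bi_z^!\Gamma_Z\sF=\bi_z^!\sF$ for $z\in Z$.
    If the cohomology of $\sF$ is supported on $Y$, then $\Gamma_Y\sF=\sF$, and hence $\Gamma_Z\sF=\Gamma_{Y\cap Z}\sF$.
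  \item[(B)] \emph{The \v Cech complex} \cite[\S 3.1]{Lip}.
    If $X$ is affine and $Z=V(f_1,\dots,f_c)$, then
    \[
      \Gamma_Z\sF\cong\sF\otimes\bigotimes_{i=1}^c\bigl(\sO_X\to\sO_X[f_i^{-1}]\bigr),
    \]
    where the second factor is a complex of flat modules in degrees $0,\dots,c$.
  \item[(C)] \emph{Local duality} \cite[\S\S V.6--V.7]{Har}.
    Let $\DD$ be the duality of $D^b_c(X)$ given by the dualizing complex $\pi^!k$, where $\pi\colon X\to\operatorname{Spec}k$.
    For $\sF\in D^b_c(X)$, $y\in X$ and $n\in\mathbb Z$,
    \[
      H^{n-\dim y}(\bi_y^!\sF)\cong\Hom_{\sO_y}\bigl(H^{-n}(\DD\sF)_y,\,I_y\bigr),
    \]
    where $I_y$ is the injective hull of the residue field $k(y)$ over $\sO_y$.
\end{itemize}

\subsection{Acknowledgements}

Definition~\ref{def:measuring} and, under the hypotheses recalled above, Theorem~\ref{thm:main} are due to Koppensteiner.
We keep three ideas from his proof: bounding local cohomology by the number of equations, localizing at a generic point of $\overline x\cap Z$, and looking at the supports of the cohomology sheaves of $\DD\sF$.
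The last of these goes back to \cite[Lemma~5(a)]{Bez} and \cite[Proposition~5.2]{Kas}.

The other devices are familiar from commutative algebra.
Proposition~\ref{prop:costalks}(i) is a form of Sharp's shifted localization principle \cite[\S 11.3]{BS}.
The proof of Theorem~\ref{thm:main}(ii) starts with the usual argument that depth along a closed set is attained at a point, cf.~\cite[\S 2]{FI}.
Nakayama's lemma is used to track top cohomology through a tensor product as in \cite[Lemma~2(a)]{Bez}.
The closest antecedent of Lemma~\ref{lem:stalks} is the work of Dibaei and Yassemi \cite[Proposition~2.5 and Theorem~3.2]{DY}, building on Foxby, from which it could also be deduced.
None of the results credited in this subsection is assumed below.

\section{Perverse coherent sheaves}

We allow any function $p\colon\Xtop\to\mathbb Z$ as a \emph{perversity}, and associate to it the full subcategories
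\begin{align*}
  \pD^{\le0}(X)^G&=\bigl\{\sF\in D^b_c(X)^G:\bi_x^*\sF\in D^{\le p(x)}\text{ for all }x\in\Xtop\bigr\},\\
  \pD^{\ge0}(X)^G&=\bigl\{\sF\in D^b_c(X)^G:\bi_x^!\sF\in D^{\ge p(x)}\text{ for all }x\in\Xtop\bigr\}.
\end{align*}
A complex is \emph{perverse} if it lies in both.
The perversities in \cite{Kop} are functions of $n=\dim x$, and are called monotone and comonotone if $p(n)$ and $-n-p(n)$ are both non-increasing.
In that case the two subcategories form a t-structure \cite[Theorem~1]{Bez}, \cite[Theorem~3.10]{AB}.

The definition only mentions points of $\Xtop$, whereas a measuring subvariety is usually not $G$-stable.
So we have to compare costalks at different points of $X$.

\begin{Prop}\label{prop:costalks}
  Let $\sF\in D^b_c(X)$.
  \begin{enumerate}
    \item If $x\in X$ and $H^j(\bi_x^!\sF)\ne0$, then $H^{j+\dim x-\dim z}(\bi_z^!\sF)\ne0$ for every $z\in\overline x$.
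    \item If $\sF$ is equivariant, $z\in X$ and $H^j(\bi_z^!\sF)\ne0$, then $H^{j+\dim z-\dim x}(\bi_x^!\sF)\ne0$ for some $x\in\Xtop$ with $z\in\overline x$.
  \end{enumerate}
\end{Prop}

\begin{proof}
  Consider the sets
  \[
    S_n=\bigl\{y\in X:H^{n-\dim y}(\bi_y^!\sF)\ne0\bigr\}.
  \]
  A non-zero finitely generated $\sO_y$-module surjects onto $k(y)\subseteq I_y$.
  Hence (C) identifies $S_n$ with the support of the coherent sheaf $H^{-n}(\DD\sF)$, so $S_n$ is closed.
  For $n=j+\dim x$ this gives (i).

  If $\sF$ is equivariant, then $g^*\sF\cong\sF$ for all $g\in G(k)$, so the closed set $S_n$ is $G$-stable by its definition.
  For (ii), put $n=j+\dim z$ and let $x$ be the generic point of an irreducible component of $S_n$ containing $z$.
\end{proof}

\section{Measuring subvarieties}

\begin{Def}[{\cite[Definition~4]{Kop}}]\label{def:measuring}
  A closed subvariety $Z\subseteq X$ is \emph{$p$-measuring} if, whenever $x\in\Xtop$ and $\overline x$ meets $Z$,
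  \begin{itemize}
    \item the intersection $\overline x\cap Z$ has dimension $p(x)+\dim x$, and
    \item near each of its points, $\overline x\cap Z$ is the common zero set in $\overline x$ of $-p(x)$ functions.
  \end{itemize}
  A collection $\MM$ of $p$-measuring subvarieties is a \emph{$p$-measuring family} if every $\overline x$ with $x\in\Xtop$ meets one of its members.
\end{Def}

\begin{Thm}\label{thm:main}
  Let $p$ be a perversity, $\MM$ a $p$-measuring family, and $\sF\in D^b_c(X)^G$.
  \begin{enumerate}
    \item $\sF\in\pD^{\le0}(X)^G$ if and only if $\Gamma_Z\sF\in D^{\le0}$ for all $Z\in\MM$.
    \item $\sF\in\pD^{\ge0}(X)^G$ if and only if $\Gamma_Z\sF\in D^{\ge0}$ for all $Z\in\MM$.
  \end{enumerate}
  In particular, $\sF$ is perverse if and only if $\Gamma_Z\sF$ has cohomology only in degree $0$ for all $Z\in\MM$.
\end{Thm}

We first isolate the step that converts a stalk into a costalk.
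It involves neither $G$ nor $p$.

\begin{Lem}\label{lem:stalks}
  Let $\sF\in D^b_c(X)$ and let $Z$ be a closed subset with $\Gamma_Z\sF\in D^{\le0}$.
  If $x\in X$ and $z$ is the generic point of an irreducible component of $\overline x\cap Z$, then $\bi_x^*\sF\in D^{\le\dim z-\dim x}$.
\end{Lem}

\begin{proof}
  Every open neighborhood of $z$ contains $x$, so we may assume that $X$ is affine and $\overline x\cap Z=\overline z$.
  Let $\sK$ be the Koszul complex on a finite set of generators of the prime ideal of $x$.
  It is a bounded complex of finite free modules in degrees $\le0$, it is exact off $\overline x$, and $H^0(\sK_x)=k(x)$.
  Thus $\sE=\sK\otimes\sF$ lies in $D^b_c(X)$ and is supported on $\overline x$.
  By (A) and (B),
  \[
    \bi_x^!\sE=\sK_x\otimes\sF_x
    \qquad\text{and}\qquad
    \Gamma_{\overline z}\sE=\Gamma_Z\sE\cong\sK\otimes\Gamma_Z\sF\in D^{\le0}.
  \]
  Suppose that $\sF_x\ne0$, and let $j$ be the top degree of its cohomology.
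  The first formula gives $H^j(\bi_x^!\sE)=k(x)\otimes H^j(\sF_x)$, which is non-zero by Nakayama's lemma.
  So $H^{j+\dim x-\dim z}(\bi_z^!\sE)\ne0$ by Proposition~\ref{prop:costalks}(i), and the second formula forces $j+\dim x-\dim z\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Definition~\ref{def:measuring}, for each $x\in\Xtop$ we can choose $Z\in\MM$ and the generic point $z$ of an irreducible component of $\overline x\cap Z$ so that
  \begin{equation}\label{eq:test}
    \dim z-\dim x=p(x).
  \end{equation}

  (i) The ``if'' direction is Lemma~\ref{lem:stalks} applied to this choice.

  Conversely, let $\sF\in\pD^{\le0}(X)^G$ and $Z\in\MM$.
  Each irreducible component of $\supp H^j(\sF)$ is of the form $\overline x$ with $x\in\Xtop$ and $j\le p(x)$.
  A product of powers of the ideal sheaves of these components annihilates $H^j(\sF)$.
  Multiplying by one ideal at a time, we get a finite filtration of $H^j(\sF)$ in which each quotient is supported on a single component.
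  Hence, in $D^b_c(X)$, the complex $\sF$ is an iterated extension of objects $\sN[-j]$, where $\sN$ is a coherent sheaf supported on some $\overline x$ with $x\in\Xtop$ and $j\le p(x)$.

  For such a sheaf, $\Gamma_Z\sN$ vanishes off $\overline x\cap Z$.
  Near a point of $\overline x\cap Z$, lift the local equations of this set to functions $f_1,\dots,f_{-p(x)}$ on an affine open subset of $X$.
  There $\Gamma_Z\sN=\Gamma_{V(f_1,\dots,f_{-p(x)})}\sN$ by (A), and this lies in $D^{\le-p(x)}$ by (B).
  Thus $\Gamma_Z\sN[-j]\in D^{\le j-p(x)}\subseteq D^{\le0}$, and therefore $\Gamma_Z\sF\in D^{\le0}$.

  (ii) Suppose that $\Gamma_Z\sF\in D^{\ge0}$ for all $Z\in\MM$, and that $H^j(\bi_x^!\sF)\ne0$ for some $x\in\Xtop$.
  Choose $Z$ and $z$ as in \eqref{eq:test}.
  Proposition~\ref{prop:costalks}(i) gives $H^{j-p(x)}(\bi_z^!\sF)\ne0$.
  Since $\bi_z^!\sF=\bi_z^!\Gamma_Z\sF\in D^{\ge0}$, we get $j\ge p(x)$.

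  Conversely, let $\sF\in\pD^{\ge0}(X)^G$ and $Z\in\MM$.
  Suppose that $\Gamma_Z\sF\ne0$, and let $j$ be the lowest degree of its cohomology.
  Take a non-zero local section $s$ of $H^j(\Gamma_Z\sF)$, and let $z\in Z$ be the generic point of an irreducible component of the support of $s$.
  As $j$ is the lowest degree, $H^j(\bi_z^!\sF)=H^j(\bi_z^!\Gamma_Z\sF)$ consists of the germs at $z$ of sections of $H^j(\Gamma_Z\sF)$ supported on $\overline z$.
  The germ of $s$ is a non-zero element of this module.
  Proposition~\ref{prop:costalks}(ii) and the hypothesis on $\sF$ now give $x\in\Xtop$ with $z\in\overline x$ and $j+\dim z-\dim x\ge p(x)$.
  Since $z\in\overline x\cap Z$, we conclude that
  \[
    j\ge p(x)+\dim x-\dim z=\dim(\overline x\cap Z)-\dim z\ge0.\qedhere
  \]
\end{proof}

\begin{Rem}
  If one takes the perverse t-structure as given, the two ``if'' directions follow from the two ``only if'' directions, and Lemma~\ref{lem:stalks} can be skipped.
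  Indeed, the ``only if'' directions say that each $\Gamma_Z$ is t-exact, so it carries perverse truncations to standard ones.
  It then suffices to see that no non-zero $\sE\in D^b_c(X)^G$ is killed by all the $\Gamma_Z$, and to apply this to ${}^p\tau_{>0}\sF$ and ${}^p\tau_{<0}\sF$.
  Let $x\in\Xtop$ be the generic point of a component of $\supp\sE$, so that $\bi_x^!\sE=\sE_x\ne0$.
  Choose $Z\in\MM$ and $z\in\overline x\cap Z$.
  Then $\bi_z^!\Gamma_Z\sE=\bi_z^!\sE\ne0$ by Proposition~\ref{prop:costalks}(i).
\end{Rem}

\begin{Ex}
  Let $G$ be trivial and $p(x)=-\dim x$.
  The closed points of $X$ form a $p$-measuring family, with systems of parameters as local equations.
  Theorem~\ref{thm:main} then becomes the known fact that Cohen--Macaulay complexes are recognized by their local cohomology at closed points, cf.~\cite[Corollary~4.10]{BBLSZ}.
\end{Ex}

\end{document}
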